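# Elliptic double shuffle relations without reduction modulo 2πi, and an elliptic Furusho theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lochak, Matthes and Schneps described the algebra of elliptic multizetas and proved the elliptic double shuffle relations, both modulo $2\pi i$. We remove this restriction from both results. We construct an elliptic stuffle coproduct and prove exact stuffle relations, with Gamma factors, for each of the two series of any elliptic associator. Their solutions form a torsor under the elliptic double shuffle group. The same argument proves the conjectured inclusion $\mathfrak{grt}_{ell}\hookrightarrow\mathfrak{ds}_{ell}$.

## 1. Introduction

### 1.1 Notation

Let $V=\mathbb Q\langle a,b\rangle$, let $L\subset V$ be the free Lie algebra, and put $H=\mathbb Qa\oplus\mathbb Qb$ and $t=[a,b]$. Graded objects are tacitly completed, and scalars are extended to a commutative $\mathbb Q$-algebra $R$ when needed. *Group-like* means the exponential of a Lie series.

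The Lie algebra $\mathfrak g=\bar{\mathfrak t}_{1,3}$ has generators $a_i,b_i$ ($i=1,2,3$). Its relations, for $i,j,k$ distinct, are
$$\textstyle\sum a_i=\sum b_i=0,\quad [a_i,a_j]=[b_i,b_j]=0,\quad [b_i,a_j]=[b_j,a_i]=:t_{ij},\quad [a_k,t_{ij}]=[b_k,t_{ij}]=0.$$
For $f\in V$ put $f_i=f(a_i,b_i)$. Then $t_i=t_{ij}+t_{ik}$, and $T=t_{12}+t_{13}+t_{23}$ commutes with every $t_{ij}$. For a series $\Phi(e_0,e_1)$ put $\Phi^{ijk}=\Phi(t_{ij},t_{jk})$.

The coefficients of the Drinfeld associator $\Phi_{\rm KZ}$ generate the algebra $\mathcal Z$ of multiple zeta values. The coefficient $(\Phi_{\rm KZ}|e_0^{n-1}e_1)$ equals $-\zeta(n)$.

We use the following objects of [LMS].

* The derivations $\varepsilon_{2k}$ satisfy $\varepsilon_{2k}(b)=\mathrm{ad}(b)^{2k}a$ and $\varepsilon_{2k}(t)=0$. They generate $\mathfrak u=\mathfrak u'\rtimes\mathbb Q\varepsilon_0$.
* The series of iterated Eisenstein integrals is $g(\tau)\in\exp\mathfrak u$. The coordinates of its logarithm generate the $\mathbb Q$-algebra $\mathcal E^{\rm geom}$ of functions of $\tau$.
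* With $t_{01}=-\frac{\mathrm{ad}\,b}{e^{\mathrm{ad}\,b}-1}(a)$ and $\Phi=\Phi_{\rm KZ}$, put
$$A'=\Phi(t_{01},t)e^{t_{01}}\Phi(t_{01},t)^{-1},\qquad B=e^{\pi it}\Phi(-t_{01}-t,t)e^b\Phi(t_{01},t)^{-1}.$$
Let $\sigma$ be the automorphism with $e^{t_{01}}\mapsto A'$ and $e^b\mapsto B$.
* Put $A'(\tau)=g(\tau)A'$, $A(\tau)=A'(\tau)^{2\pi i}$, $B(\tau)=g(\tau)B$ and $E(\tau)=g(\tau)\sigma(a)$. Their coefficients generate $\mathbb Q$-algebras $\mathcal A',\mathcal A,\mathcal B,\mathcal E$.

The pair $(A(\tau),B(\tau))$ is Enriquez's elliptic KZB associator.

The definitions of $\mathfrak{ds}_{ell}$ and $\mathfrak{grt}_{ell}$ are recalled in §§2 and 5. A superscript $+$ denotes the part consisting of derivations of positive degree.

### 1.2 Previous results

Write a bar for reduction modulo $2\pi i$. Lochak, Matthes and Schneps proved
$$\overline{\mathcal E}[2\pi i\tau]=\overline{\mathcal A'}[2\pi i\tau]=\overline{\mathcal B}=\mathcal E^{\rm geom}\otimes\overline{\mathcal Z}\qquad\text{[LMS, Thm. 3.6]}.$$
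They also proved the elliptic double shuffle relations, which say that $\overline E(\tau)=e^D(a)$ with $D\in\mathfrak{ds}_{ell}^+$ [LMS, Thm. 4.5]. They left open the lifting to the unreduced setting.

In genus zero, Furusho [Fu] proved $\mathfrak{grt}_1\hookrightarrow\mathfrak{ds}$. The elliptic analogue is conjectured in [Sch1] and [LMS, §1.3]. As far as I know, it has been proved only on the subalgebra generated by $\mathfrak u$ and Enriquez's section of $\mathfrak{grt}_{ell}\to\mathfrak{grt}_1$ ([Sch1], [LMS, Prop. 4.3]). The recent proof of the Deligne–Drinfeld conjecture [OAI, Wi] determines the quotient $\mathfrak{grt}_1$, but not the kernel.

Besides the shuffle and reflection relations, the explicit relations studied for $A(\tau)$ are the Fay relations [BMS, Ma, Ka]. Schneps [Sch2] computed their correction terms modulo $2\pi i$. Cao, Li and Zhou [CLZ] determined the Hilbert series of the linearized Fay space.

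### 1.3 New results

Let $s_{ij}$ be the sum of all words with $i$ letters $a$ and $j$ letters $b$. The algebra $W=\mathbb Q\oplus tV$ is free on the elements $w_{ij}=ts_{ij}$ (Lemma 2.1).

Define the **elliptic stuffle coproduct** $\Delta_*:W\to W\otimes W$ to be the algebra map making every $w_{ij}$ primitive. Equivalently, $th^n$ is primitive for all $h\in H$ and $n\ge0$. For elements of $W$, "primitive" always refers to $\Delta_*$.

Let $\mu\in R$, let $\Phi$ be group-like without linear terms, and let $K\in\exp L$ have an invertible coefficient of $a$ or of $b$. Call $(\mu,\Phi,K)$ **admissible** if
$$\Phi(e_1,e_0)=\Phi(e_0,e_1)^{-1},\qquad \Phi^{231}e^{\pm\mu t_1/2}\Phi^{123}=e^{\pm\mu t_{13}/2}\Phi^{213}e^{\pm\mu t_{12}/2},\tag{H}$$
$$I_3\,\Phi^{312}\,I_2\,\Phi^{231}\,I_1\,\Phi^{123}=1,\qquad\text{where } I=e^{-\mu t/2}K.\tag{N}$$
These are among the axioms of an elliptic associator $(\mu,\Phi,A_+,A_-)$ [En1]. Over a field, with $\mu\ne0$, both $(-\mu,\Phi,A_+)$ and $(\mu,\Phi,A_-)$ are admissible. In particular $(-2\pi i,\Phi_{\rm KZ},A(\tau))$ and $(2\pi i,\Phi_{\rm KZ},B(\tau))$ are admissible; see [En2, §1.2.2], where the variables are $b/2\pi i$ and $2\pi i\,a$.

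**Theorem 1 (exact stuffle relations).** *Let $(\mu,\Phi,K)$ be admissible. Put*
$$G(u)=\exp\Big(-\sum_{n\ge2}(\Phi|e_0^{n-1}e_1)\frac{u^n}{n}\Big),\qquad M_n=G(t)^{-1}\,t\,e^{-\mu t/2}K^n\,G(-t)^{-1}.$$
*Then*
$$G(u)G(-u)=\frac{\mu u}{e^{\mu u/2}-e^{-\mu u/2}},\tag{R}$$
*where the right side is a power series in $\mu u$, and for all $n\ge1$,*
$$\Delta_*M_n=M_n\otimes1+1\otimes M_n+\mu\sum_{k=1}^{n-1}M_k\otimes M_{n-k}.\tag{S}$$

For $\Phi_{\rm KZ}$ we have $G(u)=e^{-\gamma u}\Gamma(1-u)$, with $\gamma$ Euler's constant. Conjugation by $e^{\gamma t}$ preserves $\Delta_*$. So the case $n=1$ says that
$$\Gamma(1-t)^{-1}\,te^{\pi it}A(\tau)\,\Gamma(1+t)^{-1}\quad\text{and}\quad\Gamma(1-t)^{-1}\,te^{-\pi it}B(\tau)\,\Gamma(1+t)^{-1}$$
are primitive. By Lemma 2.2, this gives one identity for each shuffle of two words. When one word has length one, these are regularized forms of the linearized Fay relations of [CLZ], after exchanging $a$ and $b$.

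**Theorem 2 (the solutions).**

*(a) Let $D$ be a derivation of $L$ of positive degree with $D(t)=0$. Then $D\in\mathfrak{ds}_{ell}^+$ if and only if $D+\mathrm{ad}\,\xi$ is a coderivation of $(W,\Delta_*)$ for some $\xi\in t^2\mathbb Q[[t]]$. The series $\xi=\xi_D$ is unique and odd. In particular $\mathfrak{ds}_{ell}^+$ is stable under $\mathrm{SL}(H)$.*

*(b) Fix $\mu\in R$ and $h\in \mathrm{SL}_2(R)\cdot a$. Let $\mathrm{DS}_\mu(h)$ be the set of pairs $(K,G)$ satisfying (R) and (S), where $K\in\exp L$ has linear term $h$ and $G\in1+u^2R[[u]]$. If this set is nonempty, then $\exp\mathfrak{ds}_{ell}^+$ acts simply transitively on it by*
$$e^D\cdot(K,G)=(e^D(K),\,e^{-\xi_D}G).$$

The set $\mathrm{DS}_0(a)$ contains $(e^a,1)$. So for $\mu=0$ our relations on $\log K$ are exactly the elliptic double shuffle relations of [LMS]. For $\mu=\pm2\pi i$ they cut out a torsor under the same group, so the lifting loses no relations.

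**Theorem 3 (elliptic Furusho theorem).** *The action on $L$ gives an injective Lie algebra map $\mathfrak{grt}_{ell}^+\hookrightarrow\mathfrak{ds}_{ell}^+$.*

In the conventions of [Sch1], both full Lie algebras are obtained by adjoining the derivation $a\mapsto b$, $b\mapsto0$. Thus Theorem 3 is the conjecture stated there.

**Theorem 4 (the unreduced algebras).** *Let $\mathcal E^{\rm per}\subset\mathcal E^{\rm geom}$ consist of the functions invariant under $\tau\mapsto\tau+1$. Then $\mathcal E^{\rm geom}=\mathcal E^{\rm per}[2\pi i\tau]$, and*
$$\mathcal B=\mathcal E[2\pi i\tau]=\mathcal E^{\rm geom}\otimes\mathcal Z[2\pi i],$$
$$\mathcal A'=\mathcal E^{\rm per}\otimes\mathcal Z,\qquad \mathcal A[(2\pi i)^{-1}]=\mathcal E^{\rm per}\otimes\mathcal Z[(2\pi i)^{\pm1}].$$

Reduction modulo $2\pi i$ recovers [LMS, Thm. 3.6]. Here $\mathcal A'$ is determined without adjoining $2\pi i\tau$, and the proof uses no motives.

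I do not prove that the relations are complete. Conjectures 1 and 2 of [LMS] are not settled here.

**Sources of ideas.** Section 3 adapts the genus zero construction of the harmonic coproduct by Deligne–Terasoma [DT] and Enriquez–Furusho [EF2]. Theorem 2 is modelled on [EF1] and on Racinet's torsor theorem [Ra]. The shape of (S) is that of Écalle's Stokes automorphisms; compare [KS].

## 2. The coproduct and $\mathfrak{ds}_{ell}$

**Lemma 2.1.** *$W$ is freely generated by the $w_{ij}$.*

*Proof.* The $s_{ij}$ span $V/VtV=\mathbb Q[a,b]$. By induction on the degree, the products $s_{i_0j_0}ts_{i_1j_1}\cdots ts_{i_nj_n}$ span $V$. Their counting series is
$$\frac{(1-z)^{-2}}{1-z^2(1-z)^{-2}}=\frac1{1-2z},$$
so they form a basis. ∎

A *mould* is a family of rational functions $M(z_1,\dots,z_n)$, $n\ge0$. The product is $(MN)(\mathbf z)=\sum_{\mathbf z=\mathbf x\mathbf y}M(\mathbf x)N(\mathbf y)$.

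A mould with $M(\emptyset)=0$ is *alternal* if its sum over the shuffles of any two nonempty disjoint lists of variables vanishes. By Ree's theorem, this says that each polynomial
$$\langle M\rangle=\sum_{\varsigma\in\mathfrak S_n} M(z_{\varsigma(1)},\dots,z_{\varsigma(n)})\,S_{\varsigma(1)}\cdots S_{\varsigma(n)}$$
in auxiliary noncommuting letters $S_k$ is a Lie polynomial.

The *depth* of an element of $V$ is its degree in $b$. For $f$ of depth $r$, define $f^\flat(z_0,\dots,z_r)$ by $a^{k_0}b\cdots ba^{k_r}\mapsto z_0^{k_0}\cdots z_r^{k_r}$. Put
$$m(1)=1,\qquad m(tf)=\frac{f^\flat(z_0,\dots,z_r)}{(z_0-z_1)\cdots(z_{r-1}-z_r)}.$$
Since $t^\flat=z_0-z_1$, the map $m$ is an injective algebra homomorphism from $W$ to moulds.

**Lemma 2.2.** *An element $w\in tV$ is primitive if and only if $m(w)$ is alternal.*

*Proof.* We first show that $\prod(z_{i-1}-z_i)^{-1}$ is alternal. A shuffle sum has at most simple poles, along the hyperplanes $z_i=z_j$. If $z_i,z_j$ lie in different lists, the residues cancel in pairs. If they lie in the same list, the residue is zero or a shorter shuffle sum, which vanishes by induction. The sum is therefore a polynomial of negative degree, hence zero.

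As $s_{ij}^\flat$ is symmetric, each $m(w_{ij})$ is alternal. Write $\Delta_*w=\sum w_{(1)}\otimes w_{(2)}$. The identity
$$\sum_{\mathbf z\text{ a shuffle of }\mathbf x,\mathbf y}m(w)(\mathbf z)=\sum m(w_{(1)})(\mathbf x)\,m(w_{(2)})(\mathbf y)$$
thus holds for the generators. It passes to products, because cutting a shuffle amounts to cutting $\mathbf x$ and $\mathbf y$ and shuffling the pieces. The lemma follows since $m\otimes m$ is injective. ∎

For $f$ of depth $r\ge1$ put $P_f=m(tf)/(z_0-z_r)$. For Lie elements this is, up to the sign $(-1)^{r+1}$, the mould $\Delta^{-1}ma(f)$ of [LMS], with $u_i=z_i-z_{i-1}$. Its swap is obtained by setting $(z_0,\dots,z_r)=(0,v_r,\dots,v_1)$. So the definition in [Sch1, §1.3] reads as follows.

> A Lie series $f$ without the term $a$ lies in $\mathfrak{ds}_{ell}$ if $P_f$ is symmetric in depth 1 and, in each depth $r\ge2$, there is a constant $\xi_r$ such that $P_f-\xi_r$ is alternal in $z_1,\dots,z_r$.

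We use two standard facts ([Sch1, §1.3 and Lemma 2.1.1], [LMS, Prop. 4.3(i)]).

* For $f\in\mathfrak{ds}_{ell}$, the polynomial $f^\flat$, and hence $P_f$, is invariant under cyclic permutations of its variables. This is Écalle's push-invariance.
* A push-invariant Lie series $f$ without linear term equals $D(a)$ for a unique derivation $D$ of positive degree with $D(t)=0$.

We identify such an $f$ with $D$.

**Lemma 2.3.** *Let $r\ge1$. The moulds $(z_0^n-z_r^n)P(z_0,\dots,z_r)$, $n\ge1$, are all alternal if and only if $P$ is cyclically invariant and alternal in $z_1,\dots,z_r$.*

*Proof.* Summing over the orderings $(j_1,\dots,j_r)$ of $\{0,\dots,r\}\setminus\{k\}$, put
$$Q_k=\sum P(z_k,z_{j_1},\dots,z_{j_r})S_{j_1}\cdots S_{j_r},\qquad \widetilde Q_k=\sum P(z_{j_1},\dots,z_{j_r},z_k)S_{j_1}\cdots S_{j_r}.$$
For all $n\ge0$,
$$\langle(z_0^n-z_r^n)P\rangle=\sum_kz_k^n\,(S_kQ_k-\widetilde Q_kS_k).$$
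By Vandermonde, these are all Lie if and only if each $S_kQ_k-\widetilde Q_kS_k$ is Lie. That certainly holds if $Q_k=\widetilde Q_k$ is Lie.

Conversely, assume that $S_kQ_k-\widetilde Q_kS_k$ is Lie. The derivation sending $S_k$ to $1$ and the other letters to $0$ kills Lie polynomials of degree at least 2. Hence $Q_k=\widetilde Q_k$. In the usual coproduct of $[S_k,Q_k]$, the terms with $S_k$ in the left factor are $\sum[S_k,Q_{k(1)}]\otimes Q_{k(2)}$. The kernel of $\mathrm{ad}\,S_k$ on polynomials in the other letters consists of the constants. So $Q_k$ is Lie. ∎

**Proposition 2.4.** *For a Lie series $f$ without linear term, the following are equivalent.*

1. *$f\in\mathfrak{ds}_{ell}^+$.*
2. *There is $\xi\in t^2\mathbb Q[[t]]$ such that, with $\tilde f=f+[\xi,a]$, the elements $t\sum_{i+j=n-1}a^i\tilde fa^j$ are primitive for all $n\ge1$.*
3. *$f=D(a)$, where $D$ has positive degree, $D(t)=0$, and $D+\mathrm{ad}\,\xi$ is a coderivation of $W$ for some $\xi\in t^2\mathbb Q[[t]]$.*

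*In (2) and (3), necessarily $\xi=\sum\xi_rt^r$, and this series is odd.*

*Proof.* We have $P_{[t^r,a]}=-1$. Also, $m$ sends the element in (2) to $(z_0^n-z_r^n)P_{\tilde f}$ in depth $r$. Lemmas 2.2 and 2.3 and push-invariance now give (1)⇔(2). They also give the uniqueness of $\xi$, since a nonzero constant is not alternal in $r\ge2$ variables. Applying $D+\mathrm{ad}\,\xi$ to $ta^n$ gives (3)⇒(2).

Assume (1) and (2), and put $\tilde D=D+\mathrm{ad}\,\xi$ and $P=P_{\tilde f}$. From $\tilde D(t)=0$ we get
$$(\tilde Db)^\flat(z_0,\dots,z_{r+1})=\frac{\tilde f^\flat(z_1,\dots,z_{r+1})-\tilde f^\flat(z_0,\dots,z_r)}{z_0-z_{r+1}}.$$

Let $F\in V$ and fix a decomposition $\mathbf z=\mathbf x\mathbf q\mathbf y$ with $\mathbf q=(q_0,\dots,q_r)$, $r\ge1$. Let $x$ be the last entry of $\mathbf x$ and $y$ the first entry of $\mathbf y$. Write $F_0=F^\flat(\mathbf x,q_0,\mathbf y)$ and $F_r=F^\flat(\mathbf x,q_r,\mathbf y)$. By the Leibniz rule, $\tilde f^\flat(\mathbf q)$ occurs in $(\tilde DF)^\flat(\mathbf z)$ with the factor
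$$\frac{F_0-F_r}{q_0-q_r}-\frac{F_0}{q_0-y}+\frac{F_r}{x-q_r}=\frac1{q_0-q_r}\Big(F_0\,\frac{q_r-y}{q_0-y}-F_r\,\frac{x-q_0}{x-q_r}\Big).$$
If $\mathbf x$ or $\mathbf y$ is empty, the corresponding term on the left is absent and the corresponding ratio on the right is $1$. Dividing by $\prod(z_{i-1}-z_i)$ gives, for $w=tF$, a form of Écalle's $arit$ formula:
$$m(\tilde Dw)(\mathbf z)=\sum_{\mathbf z=\mathbf x\mathbf q\mathbf y}P(\mathbf q)\big(m(w)(\mathbf x,q_0,\mathbf y)-m(w)(\mathbf x,q_r,\mathbf y)\big).$$

Thus $\langle m(\tilde Dw)\rangle$ is the multilinear part of the image of $\langle m(w)\rangle$ under the derivation $S_k\mapsto[S_k,Q_k]$. Here $\langle m(w)\rangle$ and $Q_k$ are summed over all subsets of the available indices. The $Q_k$ are Lie, so $\tilde D$ preserves primitive elements. Since these generate $W$, it is a coderivation.

Finally, $\xi_r$ depends only on the component of $f$ of depth $r$ and degree $2r+1$. A Lie polynomial of odd degree is invariant under reversal of words. So reversing the variables multiplies this component of $P_f$ by $(-1)^{r+1}$. The same is true of $P_f-\xi_r$, by cyclic invariance and alternality. Hence $\xi_r=0$ for even $r$. ∎

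This proves Theorem 2(a), because $\mathrm{SL}(H)$ fixes $t$ and preserves $\Delta_*$. The conditions of Proposition 2.4 are $\mathbb Q$-linear and homogeneous, so it holds over any $R$.

## 3. The coproduct from three points on the torus

**Lemma 3.1.**

*(a) The map $\pi:\mathfrak g\to L$ given by $(h_1,h_2,h_3)\mapsto(h,-h,0)$ has kernel $\mathfrak f$ freely generated by $a_3,b_3,t_{23}$.*

*(b) For $h\in\{a,b\}$, the map $\psi\mapsto[[h_1,\psi^{123}],h_3]$ is injective on Lie polynomials without linear term.*

*Proof.* (a) Take the free Lie algebra $\mathfrak f$ on $a_3,b_3,t_{23}$ and put $t_{13}=[a_3,b_3]-t_{23}$. Let $b_1$ act by $a_3\mapsto t_{13}$ and $a_1$ by $b_3\mapsto-t_{13}$, each killing the other two generators.

In $\mathfrak f\rtimes\mathrm{Lie}(a_1,b_1)$ put $h_2=-h_1-h_3$ for $h\in H$. The quadratic relations of $\mathfrak g$ are immediate, and $a_1,b_1$ commute with $t_{23}$. The other cubic relations follow from the Jacobi identity; for example $[b_2,t_{13}]=[b_1,t_{23}]$. The evident maps between this semidirect product and $\mathfrak g$ are mutually inverse.

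(b) As $T$ commutes with the $t_{ij}$, we have $\psi^{123}=\psi(-t_3,t_{23})=\psi(t_{12},-t_1)$. In a free Lie algebra, the centralizer of a generator is its span. Suppose the double bracket vanishes. Then (a) gives $[h_1,\psi^{123}]=0$. By symmetry $a_1,b_1,t_{12}$ also generate a free Lie algebra, so $\psi(t_{12},-[a_1,b_1])=0$. Hence $\psi=0$. ∎

In §§3–4 only, write $f'=f\otimes1$ and $f''=1\otimes f$. Put $x=t'$, $y=t''$ and $\delta=x+y$. There is an algebra map $\rho:U\mathfrak g\to V\otimes V$ with
$$\rho(h_1)=h',\qquad\rho(h_2)=-h'',\qquad\rho(h_3)=h''-h'\qquad(h\in H).$$
It sends $t_{13},t_{23},t_{12}$ to $x,y,0$.

A *cocycle* is a linear map $c:\mathfrak f\to V\otimes V$ with $c([f,g])=\rho(f)c(g)-\rho(g)c(f)$. Its values on the free generators can be chosen arbitrarily. It extends to $U\mathfrak f$ by $c(1)=0$ and $c(uf)=\rho(u)c(f)$ for $f\in\mathfrak f$. For $g,k\in\exp\mathfrak f$ and $f\in\mathfrak f$ one has the Fox rules
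$$c(gk)=c(g)+\rho(g)c(k),\quad c(e^f)=\frac{e^{\rho(f)}-1}{\rho(f)}c(f),\quad c(gfg^{-1})=\rho(g)c(f)-\rho(gfg^{-1})c(g).\tag{3.1}$$

Cocycles form a right $V\otimes V$-module. They carry a commuting left action of $\mathfrak g$, given by $(vc)(f)=\rho(v)c(f)-c([v,f])$. For $g\in\exp\mathfrak g$ this gives $(gc)(f)=\rho(g)c(g^{-1}fg)$.

Define a cocycle $c_0$ and an element $\kappa\in\mathfrak f$ by
$$c_0(a_3)=c_0(b_3)=0,\qquad c_0(t_{13})=1=-c_0(t_{23}),$$
$$\kappa=[t_{23},t_{13}]=[t_{12},t_{23}]=[t_{13},t_{12}].$$
Then $\rho(\kappa)=0$ and $c_0(\kappa)=\delta$.

**Proposition 3.2.** *For all $u\in U\mathfrak g$, we have $(uc_0)(\kappa)=\Delta_*(t\,\pi(u))$.*

*Proof.* For $v\in\mathfrak f$ and any cocycle $c$, we have $(vc)(\kappa)=\rho(\kappa)c(v)=0$. The kernel of $\pi$ on $U\mathfrak g$ is $\mathfrak f\,U\mathfrak g$. So $(uc_0)(\kappa)=\Theta(\pi(u))$ for a linear map $\Theta:V\to V\otimes V$.

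Every cocycle satisfies $t_{12}c=c_0\cdot c(\kappa)$. Indeed, both sides vanish on $a_3,b_3$ and take the value $c(\kappa)$ on $t_{13}$. Since $\pi(t_{12})=t$, it follows that
$$\Theta(ftg)=(f_1t_{12}g_1c_0)(\kappa)=\Theta(f)\Theta(g).$$

For $h\in H$ we have $e^{-h_1}=e^{h_3}e^{h_2}$, so $e^{-h_1}\kappa e^{h_1}=[t_{23},e^{h_3}t_{13}e^{-h_3}]$. By (3.1),
$$\Theta(e^h)=e^{h'}\big(y\,e^{h''-h'}+e^{-h'}x\,e^{h'}\big)=(te^h)''+(te^h)'.$$
Hence $tf\mapsto\Theta(f)$ is multiplicative and agrees with $\Delta_*$ on the generators of $W$. ∎

## 4. Proof of Theorem 1

Put $\omega=e^{\mu t_{12}/2}$ and
$$X=(\Phi^{123})^{-1}K_1\Phi^{123},\qquad Y=(\Phi^{213})^{-1}K_2\Phi^{213},\qquad Z=I_3e^{-\mu t_3/2},$$
$$p=(\Phi^{123})^{-1}t_{23}\Phi^{123},\qquad q=(\Phi^{213})^{-1}t_{13}\Phi^{213},\qquad \bar q=\omega q\omega^{-1}.$$
Then $X$ commutes with $p$, $Y$ with $q$, and $Z$ with $\omega$. Applying $\pi$ to (N) gives
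$$I(-a,-b)=I^{-1},\qquad\text{hence}\qquad Z^{-1}=K(-a_3,-b_3).\tag{4.1}$$

**Step 1: braid identities.** By (H),
$$\Phi^{231}I_1\Phi^{123}=e^{-\mu t_{13}/2}\Phi^{213}\omega^{-1}X.$$
Also $I_2e^{-\mu t_{13}/2}=e^{-\mu T/2}K_2$ and $\Phi^{312}=(\Phi^{213})^{-1}$. So (N) becomes
$$Z\,\omega^{-1}Y\,\omega^{-1}X=1.$$
We argue as in [En1]. The transposition $(12)$ fixes $Z$ and $\omega$, and exchanges $X$ and $Y$. Therefore $\omega^{-1}X$ and $\omega^{-1}Y$ commute, with product $Z^{-1}$. Consequently
$$XZ=ZX.\tag{4.2}$$

Using (H) and $t_1=T-t_{23}$, we also get
$$\omega^{\mp1}q\,\omega^{\pm1}=\mathrm{Ad}\big((\Phi^{123})^{-1}e^{\pm\mu t_{23}/2}(\Phi^{231})^{-1}\big)t_{13}.\tag{4.3}$$
Thus $\omega^{-1}q\omega=e^{\mu p}\bar qe^{-\mu p}$. Put $J=Ze^{\mu p}\in\exp\mathfrak f$. Then
$$X^{-1}\bar qX=\mathrm{Ad}(Z\omega^{-1}Y)q=J\bar qJ^{-1}.$$
Since $X$ commutes with $p$ and $J$,
$$X^{-n}[p,\bar q]X^n=[p,J^n\bar qJ^{-n}]\qquad(n\ge0).\tag{4.4}$$

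**Step 2: values of cocycles.** Modulo the second derived algebra, write
$$\log\Phi\equiv\varphi(\mathrm{ad}\,e_0,\mathrm{ad}\,e_1)[e_0,e_1],\qquad\text{and put}\qquad\beta(u,v)=1+uv\,\varphi(u,v).$$
By (H), $\varphi$ is symmetric. By the definition of $G$, we have $\frac d{du}\log G(u)=-u\varphi(u,0)$.

On $\mathrm{Lie}(t_{13},t_{23})$ the map $\rho$ has commutative image, and $\mathrm{ad}\,t_{12}=-\mathrm{ad}\,t_3$. So every cocycle satisfies
$$c(\Phi^{123})=\varphi(-\delta,y)c(\kappa),\quad c(\Phi^{231})=\varphi(x,y)c(\kappa),\quad c(\Phi^{312})=\varphi(x,-\delta)c(\kappa).$$
Now (3.1) and (4.3) give
$$c([p,\bar q])=e^{-\mu y/2}\beta(x,y)\,c(\kappa)\quad\text{for every cocycle } c.\tag{4.5}$$
Since $\bar q=\mathrm{Ad}(e^{-\mu t_3/2}\Phi^{312})t_{13}$ and $c_0(t_3)=0$, the Fox rules also give
$$c_0(p)=-\beta(-\delta,y),\qquad c_0(\bar q)=e^{-\mu\delta/2}\beta(x,-\delta).$$

By (4.1), $\rho(I_3)=(I')^{-1}I''$, so $\rho(J)=(K')^{-1}I''e^{\mu y/2}$. Put $\lambda(u)=(e^{\mu u/2}-e^{-\mu u/2})/u$. Since $c_0(Z)=0$, we have $c_0(J)=(K')^{-1}I''\lambda(y)c_0(p)$. Therefore
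$$c_0(J^n)=\sum_{k=1}^n(K')^{-k}\,(e^{-\mu t/2}K^k)''\,\lambda(y)\,c_0(p).$$

**Step 3: the basic identity.** We have $\pi(X)=K$ and $\rho(X)=K'$. Apply (4.5) to $c=X^nc_0$, and use Proposition 3.2 and (4.4):
$$\begin{aligned}e^{-\mu y/2}\beta(x,y)\Delta_*(tK^n)&=(K')^n\,c_0([p,J^n\bar qJ^{-n}])\\&=y(K')^n\rho(J)^nc_0(\bar q)-xy(K')^nc_0(J^n)-x(K')^nc_0(p).\end{aligned}$$
Put $N_k=te^{-\mu t/2}K^k$. Substituting the values from Step 2 and multiplying on the left by $e^{-\mu x/2}$ gives, for all $n\ge0$,
$$\beta(x,y)\Delta_*N_n=e^{-\mu x}N_n''\,\beta(x,-\delta)+\Big(N_n'+\sum_{k=1}^nN_{n-k}'N_k''\,\lambda(y)\Big)\beta(-\delta,y).\tag{4.6}$$

**Step 4: the Gamma factor.** Choose $h\in\{a,b\}$ with invertible coefficient in $K$, and let $w=th$. Expand $N_1$ in the free generators of $W$, which include $t$ and $w$. Let $F_{ij}$ be the coefficient of $t^iwt^j$, and put $F(u,v)=\sum F_{ij}u^iv^j$. Its constant term is invertible.

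Compare the coefficients of $t^iwt^j\otimes t^k$ in (4.6) for $n=1$. On the right only $N_1'\beta(-\delta,y)$ contributes, so
$$\beta(u,s)\,F(u+s,v+s)=F(u,v)\,\beta(-v-s,s).\tag{4.7}$$
The logarithmic derivative in $s$ at $s=0$ shows that $(\partial_u+\partial_v)\log\big(F(u,v)/G(u)\big)$ depends only on $v$. Integrating, we find that
$$\frac{F(u+s,v+s)\,G(u)}{F(u,v)\,G(u+s)}$$
is independent of $u$. By (4.7), so is $\beta(u,s)G(u+s)/G(u)$. Setting $u=0$ yields
$$\beta(u,s)=\frac{G(u)G(s)}{G(u+s)}.$$

**Step 5: conclusion.** Multiply (4.6) on the left by $G(x)^{-1}G(y)^{-1}$ and on the right by $G(-\delta)^{-1}$:
$$\Delta_*M_n=M_n'+e^{-\mu x}M_n''+\sum_{k=1}^nM_{n-k}'M_k''\;\lambda(y)G(y)G(-y).\tag{4.8}$$
The series $M_0=t+\cdots$ depends only on $t$. For $n=0$, (4.8) reads $M_0(x+y)=M_0(x)+e^{-\mu x}M_0(y)$. So $dM_0/du=e^{-\mu u}$, which is (R).

It follows that $\lambda(y)G(y)G(-y)=\mu$ and $\mu M_0'=1-e^{-\mu x}$. The term $k=n$ in (4.8) therefore combines with $e^{-\mu x}M_n''$ to give $M_n''$. This is (S). ∎

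## 5. Proofs of Theorems 2(b) and 3

### Proof of Theorem 2(b)

By the $\mathrm{SL}_2$-symmetry we may take $h=a$.

The map $D\mapsto\xi_D$ is linear. It kills commutators, since $[D_1+\mathrm{ad}\,\xi_{D_1},D_2+\mathrm{ad}\,\xi_{D_2}]=[D_1,D_2]$. So the stated formula defines a group action on pairs.

As $\xi_D$ is odd, the action preserves (R) and replaces $M_n$ by $e^{D+\mathrm{ad}\,\xi_D}(M_n)$. By part (a), it preserves (S). The action is free, because the lowest component of a nonzero $D$ does not kill $a$.

For transitivity, take a solution $(K,G)$ and put
$$m_j=G(t)^{-1}te^{-\mu t/2}(\log K)^jG(-t)^{-1}=ta^j+\text{higher terms}.$$
Then $M_n=\sum_j n^jm_j/j!$. The sum $\sum_{k=1}^{n-1}k^i(n-k)^j$ is a polynomial in $n$ of degree $i+j+1$. Comparing the coefficients of $n^s$ in (S) therefore gives
$$\Delta_*m_s-m_s\otimes1-1\otimes m_s=\mu\sum_{i+j\ge s-1}r^s_{ij}\,m_i\otimes m_j,\tag{5.1}$$
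with universal rational numbers $r^s_{ij}$.

Let $(\widetilde K,\widetilde G)$ be another solution. By (R), $\log(G/\widetilde G)$ is odd. Suppose that, up to terms of higher degree in $a,b$,
$$\log\widetilde K-\log K=f,\qquad \log\big(G(t)/\widetilde G(t)\big)=\xi,$$
where $f$ and $\xi$ are homogeneous of degrees $d+1$ and $d$. This holds for $d=1$.

Then $\widetilde m_s-m_s$ begins in degree $s+d+2$, with the term
$$t\sum_{i+j=s-1}a^i(f+[\xi,a])a^j.$$
The right sides of (5.1) for the two solutions agree in degrees less than $(s-1)+4+d=s+d+3$. So the displayed term is primitive for every $s$.

By Proposition 2.4, $f=D(a)$ with $D\in\mathfrak{ds}^+_{ell}$ and $\xi=\xi_D$. Replacing $(K,G)$ by $e^D\cdot(K,G)$ increases $d$. The product of these successive corrections converges, and it carries $(K,G)$ to $(\widetilde K,\widetilde G)$. ∎

### Proof of Theorem 3

We recall the definition ([En1]; [Sch1, §1.2]). An element of $\mathfrak{grt}_{ell}^+$ is a pair $(\psi,D)$, with $\psi\in\mathfrak{grt}_1$ and $D$ a derivation of $L$ of positive degree, such that
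$$h_1\mapsto(Dh)_1+[h_1,\psi^{123}],\qquad h_2\mapsto(Dh)_2+[h_2,\psi^{213}],\qquad h_3\mapsto(Dh)_3\qquad(h\in H)$$
defines a derivation $\Psi$ of $\mathfrak g$. Enriquez showed that $D(t)=0$ and that $(\psi,D)\mapsto D$ is a Lie algebra map.

This map is injective. Indeed, if $D=0$, applying $\Psi$ to $[a_1,a_3]=0$ gives $\psi=0$ by Lemma 3.1(b).

Now work over $R=\mathbb Q[\epsilon]/(\epsilon^2)$, and put
$$f=D(a),\qquad\Phi=1+\epsilon\psi,\qquad K=\exp(a+\epsilon f).$$
The antisymmetry and hexagon equations of $\mathfrak{grt}_1$ are (H) with $\mu=0$. Apply the automorphism $1+\epsilon\Psi$ to $e^{a_3}e^{a_2}e^{a_1}=1$. This gives
$$K_3\cdot(\Phi^{213})^{-1}K_2\Phi^{213}\cdot(\Phi^{123})^{-1}K_1\Phi^{123}=1.$$
By (H), $\Phi^{213}(\Phi^{123})^{-1}=\Phi^{231}$, so this is (N). Thus $(0,\Phi,K)$ is admissible.

Here $G(t)=1-\epsilon\xi$, where $\xi=\sum_{n\ge2}(\psi|e_0^{n-1}e_1)t^n/n$. By Theorem 1, $G(-t)^{-1}=G(t)$, and
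$$G(t)^{-1}\,t\,e^{n(a+\epsilon f)}\,G(t)=t\exp\big(n(a+\epsilon(f+[\xi,a]))\big)$$
is primitive for all $n\ge1$. In each degree this expression is polynomial in $n$. Its coefficients of $\epsilon n^s$ give condition (2) of Proposition 2.4. Hence $D\in\mathfrak{ds}_{ell}^+$. ∎

## 6. Proof of Theorem 4

We use the following known facts.

1. For a $\mathbb Q$-subalgebra $C\subset\mathbb C$, the algebra generated by $\mathcal E^{\rm geom}$ and $C$ is $\mathcal E^{\rm geom}\otimes C$ [LMS, Cor. 2.10].
2. Evaluation at $b$ is injective on $\mathfrak u$, and evaluation at $a$ is injective on $\mathfrak u'$ [LMS, Prop. 2.2].
3. The derivation $\eta=\sum_{k\ge0}(2k-1)\frac{B_{2k}}{(2k)!}\varepsilon_{2k}$, with $B_{2k}$ the Bernoulli numbers, kills $t_{01}$. This is due to Enriquez and Hain–Matsumoto; see [LMS, proof of Thm. 3.6]. Also $\log g(\tau)\equiv2\pi i\tau\,\eta\equiv-2\pi i\tau\,\varepsilon_0$ modulo $\mathfrak u'$.
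4. $A(\tau+1)=A(\tau)$, and $A(\tau)B(\tau)A(\tau)^{-1}B(\tau)^{-1}=e^{-2\pi it}$ [En2].
5. $2\pi i\in\mathcal E$ [LMS, Lemma 3.2].

Give $a$ weight 2 and $b$ weight 1. Then $\mathfrak u$ is positively graded, with finite-dimensional pieces. The series $\log B(\tau)$ begins with $b$, and $\log A'(\tau)$ begins with $-a$.

Let $\Lambda$ be a $\mathbb Q$-algebra of functions of $\tau$. We repeatedly use the following observation: if the image of an element under an injective $\mathbb Q$-linear map has coefficients in $\Lambda$, then so does the element.

**Lemma 6.1.** *$\mathcal Z\subset\mathcal A'$ and $\mathcal Z\subset\mathcal B$.*

*Proof.* Let $(k,h,\Lambda)$ be $(\log A'(\tau),a,\mathcal A')$ or $(\log B(\tau),b,\mathcal B)$. By (4.1) and (4.2),
$$\big[(\Phi_{\rm KZ}^{123})^{-1}\,k(a_1,b_1)\,\Phi_{\rm KZ}^{123},\ k(-a_3,-b_3)\big]=0.$$
Suppose $\log\Phi_{\rm KZ}$ has coefficients in $\Lambda$ in degrees less than $n$, where $n\ge2$. Let $\psi$ be its component of degree $n$. The component of weight $3n+2\,\mathrm{wt}(h)$ of the equation shows that $[[h_1,\psi^{123}],h_3]$ has coefficients in $\Lambda$. By Lemma 3.1(b), so does $\psi$. ∎

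The next lemma is the "untangling" induction of [LMS].

**Lemma 6.2.** *Let $(\mathfrak n,h)$ be $(\mathfrak u,b)$ or $(\mathfrak u',a)$. Let $v=\pm h+(\text{higher weight})$ and $g\in\exp\mathfrak n$. If $v$ and $g(v)$ have coefficients in $\Lambda$, so does $\log g$.*

*Proof.* Suppose the components of $\log g$ of weight less than $d$ have coefficients in $\Lambda$, and let $D$ be the component of weight $d$. The component of $g(v)$ of weight $d+\mathrm{wt}(h)$ shows that $D(h)$ has coefficients in $\Lambda$. By fact 2, so does $D$. ∎

**The algebra $\mathcal B$.** By (4.1), $\log(e^{-\pi it}B(\tau))$ has only terms of odd degree. So the quadratic term of $\log B(\tau)$ is $\pi it$. Together with Lemma 6.1, this gives $\mathcal Z[2\pi i]\subset\mathcal B$.

Thus $\log B$ and $g(\tau)\log B$ both have coefficients in $\mathcal B$. Lemma 6.2 gives $\mathcal E^{\rm geom}\subset\mathcal B$. The reverse inclusion is clear from $B(\tau)=g(\tau)B$. By fact 1, $\mathcal B=\mathcal E^{\rm geom}\otimes\mathcal Z[2\pi i]$.

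**The algebras $\mathcal A'$ and $\mathcal A$.** By fact 3, $g_0=g(\tau)e^{-2\pi i\tau\eta}$ lies in $\exp\mathfrak u'$, and $A'(\tau)=g_0A'$. Let $\mathcal P$ be the algebra generated by the coordinates of $\log g_0$. Since $\eta$ is rational and $2\pi i\tau\in\mathcal E^{\rm geom}$, we have $\mathcal E^{\rm geom}=\mathcal P[2\pi i\tau]$. Lemmas 6.1 and 6.2 give $\mathcal A'=\mathcal P\otimes\mathcal Z$.

By fact 4, the elements of $\mathcal P\subset\mathcal A'$ are periodic. A polynomial in $\tau$ with periodic coefficients is periodic only if it has degree zero. Hence $\mathcal P=\mathcal E^{\rm per}$.

Finally, $\log A(\tau)=2\pi i\log A'(\tau)=-2\pi i\,a+\cdots$. So $2\pi i\in\mathcal A$, and $\mathcal A[(2\pi i)^{-1}]=\mathcal A'[(2\pi i)^{\pm1}]$.

**The algebra $\mathcal E$.** The automorphism $\theta=g(\tau)\sigma$ sends $a$, $e^b$ and $e^{2\pi it_{01}}$ to $E(\tau)$, $B(\tau)$ and $A(\tau)$. The Lie series
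$$\ell=-\frac1{2\pi i}\log\big(e^{2\pi it_{01}}e^be^{-2\pi it_{01}}e^{-b}\big)=[a,b]+(\text{degree}\ge3)$$
has coefficients in $\mathbb Q[2\pi i]$, which lies in $\mathcal E$ by fact 5. By fact 4, $\theta(\ell)=t$.

Write $\theta(b)=\sum_{n\ge1}v_n$ by degree. The first component $v_1=b-2\pi i\tau a$ has coefficients in $\mathcal E[2\pi i\tau]$. For $n\ge2$, the component of degree $n+1$ of $\theta(\ell)=t$ expresses $[a,v_n]$ polynomially in $\ell$, $E(\tau)$ and $v_1,\dots,v_{n-1}$. The map $\mathrm{ad}\,a$ is injective on $L$ in degrees at least 2. By induction, $\mathcal B\subset\mathcal E[2\pi i\tau]$.

Conversely, $\mathcal E[2\pi i\tau]\subset\mathcal E^{\rm geom}\otimes\mathcal Z[2\pi i]=\mathcal B$. ∎

## References

* [BMS] J. Broedel, N. Matthes, O. Schlotterer, *Relations between elliptic multiple zeta values and a special derivation algebra*, arXiv:1507.02254.
* [CLZ] J. Cao, Y. Li, J. Zhou, *On the linearized Fay relations satisfied by elliptic multiple zeta values*, arXiv:2612.04760.
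* [DT] P. Deligne, T. Terasoma, *Harmonic shuffle relation for associators*, preprint, 2005.
* [En1] B. Enriquez, *Elliptic associators*, Selecta Math. 20 (2014); arXiv:1003.1012.
* [En2] B. Enriquez, *Analogues elliptiques des nombres multizétas*, Bull. Soc. Math. France 144 (2016); arXiv:1301.3042.
* [EF1] B. Enriquez, H. Furusho, *A stabilizer interpretation of double shuffle Lie algebras*, arXiv:1605.02838.
* [EF2] B. Enriquez, H. Furusho, *The Betti side of the double shuffle theory*, I and II, Selecta Math.
* [Fu] H. Furusho, *Double shuffle relation for associators*, Ann. of Math. 174 (2011), 341–360.
* [Ka] T. Katayama, *Regularization of elliptic multiple zeta values*, arXiv:2504.15621.
* [KS] M. Kapranov, Y. Soibelman, *Resurgence and perverse sheaves*, arXiv:2512.22718.
* [LMS] P. Lochak, N. Matthes, L. Schneps, *Elliptic multizetas and the elliptic double shuffle relations*, IMRN 2021, 695–753; arXiv:1703.09410.
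* [Ma] N. Matthes, *Elliptic double zeta values*, arXiv:1509.08760.
* [OAI] OpenAI, *The Deligne–Drinfeld conjecture*, preprint, 2026.
* [Ra] G. Racinet, *Doubles mélanges des polylogarithmes multiples aux racines de l'unité*, Publ. Math. IHÉS 95 (2002).
* [Sch1] L. Schneps, *Elliptic double shuffle, Grothendieck–Teichmüller and mould theory*, arXiv:1506.09050.
* [Sch2] L. Schneps, *The Fay relations satisfied by the elliptic associator*.
* [Wi] T. Willwacher, *The Deligne–Drinfeld conjecture after OpenAI*, arXiv:2610.15592.
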